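\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}(\mathcal{C})}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
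\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\title[Near-group categories of large multiplicity]{For almost all group orders there is no near-group category of type $G+k|G|$ with a given $k\geq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider the problem of deciding which multiplicities occur in near-group fusion categories. We prove that if a category of type $G+k|G|$ exists and $k\geq3$, then every odd prime factor of $k^2|G|+4$ divides this number at least twice. For a given $k$, this leaves only $O(\sqrt{X})$ group orders up to $X$; these exceptional orders are not decided here. We obtain a parallel result for fusion rules of Haagerup--Izumi type. Neither unitarity nor any condition on $G$ is assumed.

Both results come from an analogue, for Drinfeld centers, of Brauer's theory of primes dividing the order of a group to the first power.
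\end{abstract}

\maketitle

\section{Introduction}

A basic problem about fusion categories is to recognize which rings are their Grothendieck rings. If all simple objects are invertible, one gets exactly the group rings of finite groups. The problem is open as soon as a single noninvertible simple object $\rho$ is allowed. The invertible objects then form a finite group $G$, and
\[
\rho\otimes\rho\cong\bigoplus_{g\in G}g\ \oplus\ m\rho
\]
for some $m\geq0$. Following Siehler \cite{Si}, one speaks of a \emph{near-group category of type $G+m$}. The case $m=0$ was classified by Tambara and Yamagami \cite{TY}. If $m\geq|G|$, then $G$ is abelian and $m=k|G|$ for an integer $k$; this is due to Nikshych and Ostrik \cite[Appendix]{Os2} and, in the unitary case, to Izumi \cite{Iz}. Hence the question is which values of $k$ occur.

The value $k=1$ is common. Izumi \cite{Iz} and Evans and Gannon \cite{EG} constructed many examples, and Radchenko and Wheeler \cite{RW} recently found one for every abelian group with two generators. The value $k=2$ occurs for the group of order $3$, see \cite{Iz}. In the opposite direction, Ostrik \cite{Os1,Os2} and Larson \cite{La} determined all multiplicities for $|G|\leq3$, Schopieray \cite{Sc1} did so for elementary abelian $2$-groups, and Meng and Yu \cite{MY} studied the cyclic group of order $4$.

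The most general restrictions known to us are those of Schopieray, Wang and Yu \cite{SWY}. They show that $k$ is even or equal to $1$ when $|G|$ is odd, they exclude certain groups of square order, and they prove that
\begin{equation}\label{Eq:Conductor}
k^2\mathfrak{f}\leq|G|\bigl(k^2|G|+4\bigr),
\end{equation}
where $\mathfrak f$ is the conductor of the quadratic field generated by the dimension of $\rho$. For each $k$, a positive proportion of all orders passes these tests; for instance, \eqref{Eq:Conductor} holds whenever $4k^2$ divides $|G|$. Our main result reduces this proportion to zero for every $k\geq3$.

\begin{theorem}\label{Thm:Main}
Let $G$ be a finite group and $k\geq3$. If some odd prime divides $k^2|G|+4$ exactly once, then there is no near-group category of type $G+k|G|$.
\end{theorem}

The proof is completed in Subsection~\ref{Subsec:NearGroup}, where we also check that only $O(\sqrt X)$ orders up to $X$ escape the theorem. We stress that this is not a full solution of the multiplicity problem: about those orders our method says nothing.

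The second much studied family is that of Haagerup and Izumi, see \cite{GSY,SWY}. We say that a fusion category is of \emph{Haagerup--Izumi type $(G,k)$} if its group $G$ of invertible objects acts freely and transitively on the other simple objects, and if one of the latter satisfies $\rho\otimes\rho^*\cong\one\oplus k\bigoplus_{g\in G}g\otimes\rho$. Here the exceptions depend only on the product $k|G|$.

\begin{theorem}\label{Thm:HI}
Let $G$ be a finite group and $k\geq3$. If some odd prime divides $k^2|G|^2+4$ exactly once, then there is no fusion category of Haagerup--Izumi type $(G,k)$.
\end{theorem}

This is proved in Subsection~\ref{Subsec:HI}; the statement would be false for $k=2$. Both theorems are consequences of the following one, in which no fusion rules are prescribed. We write $d_X$ for the dimension of an object $X$ and $\nu_2(X)$ for its second Frobenius--Schur indicator. The sums run over the simple objects.

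\begin{theorem}\label{Thm:General}
Let $\cC$ be a pseudo-unitary fusion category whose dimensions generate a quadratic field, with conjugation $\alpha\mapsto\alpha'$. Put $D=\sum_X d_X^2$ and $A=\sum_X\nu_2(X)d_X$. Suppose that an odd prime $q$ divides $DD'$ exactly once. Then
\begin{enumerate}
\item the Drinfeld center of $\cC$ has at least $\frac{q-1}{2}$ simple objects of dimension $\frac{D}{D'}-1$, \label{Gen1}
\item $\bigl(\frac1D-\frac1{D'}\bigr)^{-2}$ is a rational integer, \label{Gen2}
\item $\bigl(\frac AD-\frac{A'}{D'}\bigr)\big/\bigl(\frac1D-\frac1{D'}\bigr)$ is a rational integer. \label{Gen3}
\end{enumerate}
\end{theorem}

For a near-group category, the objects in part \eqref{Gen1} lie over $k\rho$. Under an extra hypothesis on the center, it was already observed in \cite{SWY} that such objects cannot exist when $k\geq3$. The new point is that a simple prime factor forces them to exist.

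Several ingredients of the proof have a history. The model is Brauer's work \cite{Br} on groups whose order contains a prime to the first power, and the duality argument of Subsection~\ref{Subsec:Block} is standard for symmetric orders, see \cite{Pl,Ge}. Congruences modulo a prime for Frobenius--Schur indicators underlie the Cauchy theorems of \cite{KSZ,BNRW} and appear also in \cite{Li}; we need them modulo arbitrarily high powers. Schopieray \cite{Sc2} applied the congruence representation to the Galois conjugates of the unit object, which is how \eqref{Eq:Conductor} arises. Finally, the Weil representation that we find in the center is the one visible, for $k=1$, in the modular data of Evans and Gannon \cite{EG}.

\bigskip

We proceed as follows. Section~\ref{Sec:Prelim} lists the known results that we use, and Section~\ref{Sec:Idea} outlines the argument. In Section~\ref{Sec:Prep} we define the principal block of the center, show that it is small, and relate it to the modular group. Theorem~\ref{Thm:General} is proved in Section~\ref{Sec:General} and specialized to the two families in Section~\ref{Sec:Special}.

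%----------------------------------------------------------------------
\section{Preliminaries}\label{Sec:Prelim}

\subsection{Fusion categories and their centers}
All fusion categories are over $\C$, and our general reference is \cite{EGNO}. Let $\cC$ be pseudo-unitary. We give it the spherical structure for which $d_X$ is the Frobenius--Perron dimension of $X$, and we put $D=\sum_Xd_X^2$.

The Drinfeld center $\cZ$ is a modular category of dimension $D^2$. We denote by $\Pi$ the set of its simple objects, by $0\in\Pi$ the unit and by $\theta_x$ the twist of $x\in\Pi$. If $F\colon\cZ\to\cC$ is the forgetful functor, then
\begin{equation}\label{Eq:Dim}
d_x=\sum_X[F(x):X]\,d_X .
\end{equation}
The object $\bigoplus_XX\otimes X^*$ lies in the image of $F$, so $\cZ$ has an object of dimension $D$.

Let $s$ be the normalized $S$-matrix of $\cZ$. It is symmetric and unitary, $s_{0x}=d_x/D>0$, and $s^2$ is the permutation matrix of the duality $x\mapsto x^*$. Let $R$ be the Grothendieck ring of $\cZ$, and let $\tau\colon R\to\Z$ give the coefficient of the unit. Since $\tau(xy^*)=\delta_{xy}$ for $x,y\in\Pi$, the lattice $R$ is self-dual for the bilinear form $(\alpha,\beta)\mapsto\tau(\alpha\beta)$.

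By the Verlinde formula, the ring homomorphisms $R\to\C$ are the pairwise distinct maps $\lambda_x\colon y\mapsto s_{yx}/s_{0x}$ with $x\in\Pi$. Their values are algebraic integers, $\lambda_0$ is the dimension, and
\begin{equation}\label{Eq:Orth}
\tau=\sum_{x\in\Pi}s_{0x}^2\lambda_x,\qquad\qquad \sum_{y\in\Pi}\lambda_x(y)\lambda_z(y^*)=\delta_{xz}\,s_{0x}^{-2}.
\end{equation}
In particular, $s_{0x}^{-2}$ is an algebraic integer in the field generated by the values of $\lambda_x$.

\subsection{The modular representation}
Let $t$ be the diagonal matrix of the twists and $N$ its order. Let $V$ be the Hermitian space with orthonormal basis $(e_x)_{x\in\Pi}$. For $a$ prime to $N$, we write $\sigma_a$ for the automorphism $\zeta_N\mapsto\zeta_N^a$ of $\Q(\zeta_N)$. The next theorem combines results of Ng and Schauenburg \cite{NS3} and of Dong, Lin and Ng \cite[Th.~II and Rem.~4.5]{DLN}.

\begin{theorem}\label{Thm:Congruence}
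The assignment $\mat{0}{-1}{1}{0}\mapsto s$, $\mat1101\mapsto t$ defines a unitary representation of $\SL(\Z/N\Z)$ on $V$ by matrices over $\Q(\zeta_N)$. For $a$ prime to $N$, define a permutation $\hat\sigma_a$ of $\Pi$ by $\lambda_{\hat\sigma_a(x)}=\sigma_a\circ\lambda_x$. Then there are signs $\epsilon_a(x)$ such that
\[
\sigma_a(s_{xy})=\epsilon_a(x)\,s_{\hat\sigma_a(x)y},\qquad
\theta_{\hat\sigma_a(x)}=\theta_x^{a^2},\qquad
\mat{a}{0}{0}{a^{-1}}e_{\hat\sigma_a(x)}=\epsilon_a(x)\,e_x .
\]
\end{theorem}

For $g\in\SL(\Z/N\Z)$ we put $g_{xy}=\ip{ge_y}{e_x}$.

\subsection{Frobenius--Schur indicators}
Let $W$ be an object of a spherical fusion category and $r\geq1$. Cyclic rotation of the tensor factors defines an operator $E$ on $\Hom(\one,W^{\otimes r})$ with $E^r=1$, and the \emph{indicator} $\nu_r(W)$ is its trace. Indicators are additive in $W$. For a simple object $X$, the number $\nu_2(X)$ is $\pm1$ if $X$ is self-dual and $0$ otherwise. Rotating $j$ factors at a time gives
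\begin{equation}\label{Eq:Rotation}
\Tr E^j=\nu_{r/j}(W^{\otimes j})\qquad\text{for } j\mid r.
\end{equation}
These facts can be found in \cite{NS1} and \cite[Section~2]{NS3}. We also need two formulas from \cite[Th.~4.1 and~7.5]{NS2}. For a simple object $X$ of $\cC$ and for $w\in\Pi$,
\begin{equation}\label{Eq:Indicators}
\nu_r(X)=\sum_{x\in\Pi}[F(x):X]\,s_{0x}\theta_x^r,\qquad\quad
\nu_r(w)=\sum_{y,z\in\Pi}[y\otimes z:w]\,s_{0y}s_{0z}\Bigl(\frac{\theta_y}{\theta_z}\Bigr)^r .
\end{equation}
We use the second one in the following form.

\begin{lemma}\label{Lemma:Weights}
Put $\mu_r(x)=\abs{(st^rs)_{x0}}^2$. Then $\sum_x\mu_r(x)=1$, and every object $W$ of $\cZ$ satisfies
\[
\nu_r(W)=\sum_{x\in\Pi}\mu_r(x)\lambda_x(W)\in\Q(\zeta_N).
\]
If $N\mid r$, then $\nu_r(W)=\lambda_0(W)$. Moreover, $\mu_r(x)/s_{0x}^2$ is an algebraic integer for all $r$ and $x$.
\end{lemma}

\begin{proof}
The first claim holds because $st^rs$ is unitary. Inserting $[y\otimes z:w]=\sum_xs_{yx}s_{zx}\lambda_{x^*}(w)$ into \eqref{Eq:Indicators} gives $\nu_r(w)=\sum_x\mu_r(x)\lambda_{x^*}(w)$. Here $\mu_r(x^*)=\mu_r(x)$, since $s^2$ is central and fixes $e_0$. The formula follows by additivity. If $N\mid r$, then $st^rse_0=e_0$. Finally, \eqref{Eq:Orth} gives $\mu_r(x)/s_{0x}^2=\sum_y\nu_r(y)\lambda_x(y^*)$, and indicators are sums of roots of unity.
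\end{proof}

\subsection{Representations of \texorpdfstring{$\SL(\F_q)$}{SL2(Fq)}}\label{Subsec:SL2}
Let $q$ be an odd prime and $\Gamma=\SL(\F_q)$. Let $P$ be the subgroup of upper triangular matrices, let $T=\mat1101$, and let $\chi$ be the character of $P$ given by the Legendre symbol of a diagonal entry. The primitive $q$-th roots of unity fall into two \emph{square classes} $\{\zeta^{a^2}: a\in\F_q^\times\}$. The following is read off from the character table of $\Gamma$, see \cite[Ch.~5]{Bo}.

\begin{lemma}\label{Lemma:SL2}
\leavevmode
\begin{enumerate}
\item $\mathrm{Ind}_P^\Gamma 1$ is the sum of the trivial representation and an irreducible one, on which every $q$-th root of unity is an eigenvalue of $T$.
\item $\mathrm{Ind}_P^\Gamma\chi$ is the sum of two irreducible representations of dimension $\frac{q+1}2$, the \emph{even Weil representations}. On each of them the eigenvalues of $T$ are simple and consist of $1$ and one square class. The two square classes are different.
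\end{enumerate}
\end{lemma}

\begin{mdframed}
\begin{convention}\label{Conv}
In Sections~\ref{Sec:Idea}--\ref{Sec:General}, the category $\cC$ and the prime $q$ are as in Theorem~\ref{Thm:General}, and:
\begin{itemize}
\item $K$ is the real quadratic field generated by the dimensions $d_X$;
\item $M$ is the largest divisor of $N$ prime to $q$;
\item $I=\{\sigma_a: a\equiv1\pmod M\}$ is the inertia group at $q$, acting on $\Pi$ by the permutations $\hat\sigma_a$;
\item an embedding $\overline{\Q}\subset\overline{\Q}_q$ is fixed, and $v$ is the valuation with $v(q)=1$.
\end{itemize}
\end{convention}
\end{mdframed}

%----------------------------------------------------------------------
\section{Idea of the proof}\label{Sec:Idea}

The conjugate of the dimension is another character of $R$, so it equals $\lambda_b$ for some $b\in\Pi$. The fusion rules of $\cC$ tell us a good deal about the vector $u=e_0-e_b$. For a near-group category of type $G+k|G|$ we shall find that
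\[
\frac{\ip{st^2s\,u}{u}}{\ip{su}{u}}\in\pm\frac2k+\Z .
\]
On the other hand, by Lemma~\ref{Lemma:Weights}, the similar quotient $(st^2s)_{x0}/s_{x0}$ has integral absolute value for every simple object $x$. So it suffices to find an $x$ for which the two quotients have the same absolute value.

This happens if $u$ and $e_x$ lie in a single Weil representation of $\SL(\F_q)$. It is easy to see that $u$ generates a sum of such representations. The difficulty is that the eigenvectors of $T$ in this sum could be spread over many simple objects, about which the fusion rules of $\cC$ say almost nothing.

Two facts prevent this. Let $B$ be the set of those $x$ for which $\lambda_x$ is congruent to the dimension at $q$. First, the self-duality of $R$ leaves room in $B$ for only one $I$-orbit besides $\{0,b\}$. This is where we need $q$ to divide $DD'$ only once. Second, congruences between indicators of high tensor powers show that the whole $\SL(\F_q)$-orbit of $u$ is supported on $B$.

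%----------------------------------------------------------------------
\section{Preparation for the proof}\label{Sec:Prep}

We now establish the two facts just described, after recording the properties of the object $b$.

\subsection{The conjugate of the unit object}
As $DD'$ is not a square, $D$ is irrational. Hence the values of $\lambda_0$ generate $K$, and $K\subseteq\Q(\zeta_N)$. Let $b\in\Pi\setminus\{0\}$ be defined by $\lambda_b(x)=d_x'$ for all $x$.

\begin{lemma}\label{Lemma:b}
\leavevmode
\begin{enumerate}
\item We have $\theta_b=1$ and $s_{bx}=d_x'/D'$ for all $x\in\Pi$.
\item The matrix $\mat a00{a^{-1}}$ fixes $e_0$ and $e_b$ if $\sigma_a$ is trivial on $K$, and it interchanges them otherwise.
\item We have $v(D)=\frac12$. In particular, $q$ ramifies in $K$ and divides $N$, and $\{0,b\}$ is an $I$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $\hat\sigma_a$ fixes $0$ and $b$ if $\sigma_a$ is trivial on $K$, and it interchanges them otherwise. The number $s_{00}=1/D$ is totally positive, and $s_{x0}>0$ for all $x$. Therefore $\epsilon_a(0)=1$ for all $a$, and Theorem~\ref{Thm:Congruence} gives (1). Now $s_{b0}=1/D'$ is totally positive too, so $\epsilon_a(b)=1$, and (2) follows.

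The algebraic integer $d_b=Ds_{b0}=D/D'$ has norm $1$, so it is a unit. Thus $v(D)=v(D')$, while $v(DD')=1$. This proves (3).
\end{proof}

\subsection{The principal block}\label{Subsec:Block}
We call
\[
B=\bigl\{x\in\Pi : v\bigl(\lambda_x(\alpha)-\lambda_0(\alpha)\bigr)>0\text{ for all }\alpha\in R\bigr\}
\]
the \emph{principal block}. The inertia group acts trivially on the residue field, so $B$ is a union of $I$-orbits.

\begin{proposition}\label{Prop:TwoOrbits}
We have $N=qM$, and $B$ consists of at most two $I$-orbits.
\end{proposition}

\begin{proof}
Let $L=\Q_q(\zeta_M)$, with ring of integers $\cO$ and residue field $\kappa$. The extension $L(\zeta_N)/L$ is totally ramified, and its Galois group is the cyclic group $I$. Choose a representative $x$ of each $I$-orbit in $\Pi$; all products and sums over $x$ in this proof run over these representatives. Let $L_x$ be the extension of $L$ generated by the values of $\lambda_x$. Denote by $\cO_x$ its ring of integers, by $\mathfrak m_x$ the maximal ideal and by $\mathfrak D_x$ the different of $L_x/L$.

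The characters identify $R\otimes L$ with $\prod_xL_x$, and \eqref{Eq:Orth} becomes
\[
\tau\bigl((\alpha_x)_x\bigr)=\sum_x\Tr_{L_x/L}\bigl(s_{0x}^2\alpha_x\bigr).
\]
The order $\Lambda=R\otimes\cO$ is self-dual and lies in the maximal order $\cM=\prod_x\cO_x$. Passing to dual lattices, we obtain
\begin{equation}\label{Eq:Sandwich}
\cM^\#=\prod_x s_{0x}^{-2}\,\mathfrak D_x^{-1}\ \subseteq\ \Lambda\ \subseteq\ \cM .
\end{equation}
Since $d_x$ is an algebraic integer, Lemma~\ref{Lemma:b} gives
\begin{equation}\label{Eq:Defect}
v(\mathfrak D_x)\leq v(s_{0x}^{-2})=v(D^2/d_x^2)\leq1 .
\end{equation}

Suppose that $q$ divides $[L_x:L]$. Then $L_x$ contains the extension of degree $q$ inside $L(\zeta_{q^2})$. By the conductor-discriminant formula, the different of that extension has valuation $2(q-1)/q>1$, contrary to \eqref{Eq:Defect}. Hence every degree $[L_x:L]$ divides $q-1$. For $a=1+qM$, the automorphism $\sigma_a\in I$ has $q$-power order, so it fixes all characters of $R$. Theorem~\ref{Thm:Congruence} then gives $t^{a^2}=t$, that is, $N$ divides $qM(2+qM)$. Thus $N=qM$.

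The extensions $L_x/L$ are tamely ramified, so $v(\mathfrak D_x)=1-v(\mathfrak m_x)$. By \eqref{Eq:Defect}, the lattice $\cM^\#$ contains $J=\prod_x\mathfrak m_x$. Consequently $\Lambda/J$ is a $\kappa$-subalgebra of $\cM/J=\prod_x\kappa$. Such a subalgebra consists of all tuples that are constant on the parts of some partition of the index set. By the definition of $B$, the orbits contained in $B$ form one part. So the idempotent of $\cM$ supported on $B$ lies in $\Lambda$; we indicate multiplication by it with a subscript $B$.

Let $j$ be the number of orbits in $B$. Then $\cM_B/J_B\cong\kappa^j$ and $\Lambda_B/J_B\cong\kappa$. The lattice $\Lambda_B$ is an orthogonal summand of $\Lambda$, so it is self-dual. Comparing lengths of $\cO$-modules, we get
\[
j-1=\operatorname{length}(\cM_B/\Lambda_B)=\operatorname{length}(\Lambda_B/\cM_B^\#)\leq\operatorname{length}(\Lambda_B/J_B)=1.\qedhere
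\]
\end{proof}

\subsection{Congruences for indicators}
Let $V_B\subseteq V$ be the span of the vectors $e_x$ with $x\in B$.

\begin{proposition}\label{Prop:Support}
If $r$ is a positive multiple of $M$ prime to $q$, then $st^rs^{-1}e_0\in V_B$.
\end{proposition}

\begin{proof}
For an integral element $\alpha\in\overline\Q_q$, let $[\alpha]$ be the Teichm\"uller lift of its residue class. If this class lies in $\F_{q^f}$, then $\alpha^{q^j}\to[\alpha]$ as $j\to\infty$ through the multiples of $f$.

Fix an object $W$ of $\cZ$ and an integer $j\geq2$, and let $E$ be the rotation on $\Hom(\one,W^{\otimes rq^j})$. For each $i\geq1$, the trace of $E^i$ is a Galois conjugate of the trace of $E^{\gcd(i,rq^j)}$. By \eqref{Eq:Rotation} and Lemma~\ref{Lemma:Weights}, it lies in $\Q(\zeta_N)$. As $N=qM$ divides $rq$, the characteristic polynomial of $E$ has coefficients in $\Q(\zeta_{rq})$.

Write each eigenvalue of $E$ as $\xi\eta$ with $\xi^r=1$ and $\eta^{q^j}=1$, and put
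\[
S_j=\sum\xi^{q^{j-1}}\in\Z[\zeta_r],
\]
where the sum runs over the eigenvalues with their multiplicities. Then
\[
\Tr E^{q^{j-1}}-S_j=\sum\xi^{q^{j-1}}\bigl(\eta^{q^{j-1}}-1\bigr).
\]
Only the eigenvalues for which $\eta$ has order exactly $q^j$ contribute. Each of them has $q^{j-1}$ conjugates over $\Q(\zeta_{rq})$, and these have the same multiplicity and give the same summand. So the difference is divisible by $q^{j-1}$. Moreover, \eqref{Eq:Rotation} and Lemma~\ref{Lemma:Weights} give
\[
\Tr E^{q^{j-1}}=\nu_{rq}\bigl(W^{\otimes q^{j-1}}\bigr)=\lambda_0(W)^{q^{j-1}} .
\]
The residue field of $K$ at $q$ is $\F_q$. Hence, as $j\to\infty$, the numbers $S_j$ tend $q$-adically to $[\lambda_0(W)]\in\Z_q$.

The Frobenius automorphism of $\Q_q(\zeta_r)$ is continuous, fixes $\Z_q$, and sends $S_j$ to
\[
\sum\xi^{q^j}=\Tr E^{q^j}=\nu_r\bigl(W^{\otimes q^j}\bigr)=\sum_{x\in\Pi}\mu_r(x)\lambda_x(W)^{q^j}.
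\]
Letting $j\to\infty$ through the multiples of the residue degree of $\Q_q(\zeta_N)$, we arrive at the exact identity
\begin{equation}\label{Eq:Teich}
\sum_{x\in\Pi}\mu_r(x)\,[\lambda_x(W)]=[\lambda_0(W)].
\end{equation}

The maps $W\mapsto[\lambda_x(W)]$ are characters of the monoid of isomorphism classes of objects under $\otimes$. The one belonging to $x$ equals the one belonging to $0$ precisely when $x\in B$. Distinct characters of a monoid are linearly independent, so \eqref{Eq:Teich} implies $\sum_{x\in B}\mu_r(x)=1$. This is an equality of algebraic numbers, and we may read it in $\C$. There the $\mu_r(x)$ are nonnegative and their sum over all of $\Pi$ is $1$. Thus $\mu_r(x)=0$ for $x\notin B$. It remains to note that $s^{-1}e_0=se_0$.
\end{proof}

%----------------------------------------------------------------------
\section{Proof in the general case}\label{Sec:General}

By Proposition~\ref{Prop:TwoOrbits}, we have $\SL(\Z/N\Z)=\Gamma\times\SL(\Z/M\Z)$ with $\Gamma=\SL(\F_q)$. We use the notation of Subsection~\ref{Subsec:SL2} for the first factor. The element $T$ multiplies $e_x$ by the $q$-part of the root of unity $\theta_x$, and the diagonal matrices in $\Gamma$ permute the vectors $\pm e_x$ according to the action of $I$. In particular, $P$ preserves $V_B$.

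\subsection{The representation generated by the unit object}
Put $u^+=e_0+e_b$ and $u=e_0-e_b$. The group $I\cong\F_q^\times$ acts on $K$ through its only quadratic character. So, by Lemma~\ref{Lemma:b}, the group $P$ fixes $u^+$ and acts on $u$ by $\chi$. Let $U$ be the span of $\Gamma u$.

\begin{lemma}\label{Lemma:Weil}
The vector $u^+$ is fixed by $\Gamma$. The space $U$ is an even Weil representation and lies in $V_B$. The set $\Omega=B\setminus\{0,b\}$ is a single $I$-orbit, and the eigenvalues of $T$ on the vectors $e_x$ with $x\in\Omega$ form one square class.
\end{lemma}

\begin{proof}
The matrix $st^rs^{-1}$ represents $\mat10{-r}1$. Hence, by Proposition~\ref{Prop:Support}, every lower unipotent matrix in $\Gamma$ maps $e_0$ into $V_B$. The same holds for $e_b$, because the diagonal matrices normalize the lower unipotent subgroup and one of them maps $e_0$ to $e_b$. By the Bruhat decomposition, each element of $\Gamma$ has the form $p_1np_2$ with $p_1,p_2\in P$ and $n$ lower unipotent. Therefore $\Gamma u^+$ and $\Gamma u$ lie in $V_B$.

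By Proposition~\ref{Prop:TwoOrbits}, the set $\Omega$ is empty or a single orbit. Since $\theta_{\hat\sigma_a(x)}=\theta_x^{a^2}$, the eigenvalues of $T$ on $V_B$ meet at most one square class. The span of $\Gamma u^+$ is a quotient of $\mathrm{Ind}_P^\Gamma1$, and $U$ is a nonzero quotient of $\mathrm{Ind}_P^\Gamma\chi$. By Lemma~\ref{Lemma:SL2}, the former is trivial and the latter is one even Weil representation. As $T$ has a whole square class of eigenvalues on $U$, the last claim follows.
\end{proof}

\subsection{Matrix coefficients}
The eigenvectors of $T$ in $U$ are, up to scalars, the vector $u$ and $\frac{q-1}2$ unit vectors $y_\zeta$, where $\zeta$ runs over a square class. Note that $\ip uu=2$.

\begin{lemma}\label{Lemma:Coefficients}
If the lower left entry of $g\in\SL(\Z/N\Z)$ is prime to $q$, then $\abs{\ip{gu}{y_\zeta}}=\abs{\ip{gu}{u}}$ for every $\zeta$.
\end{lemma}

\begin{proof}
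First let $g\in\Gamma\setminus P$. Then $g=T^iwp$ with $w=\mat0{-1}10\in\Gamma$ and $p\in P$, so both absolute values are the same for $g$ as for $w$. Schur orthogonality on $U$ gives
\[
4|P|+q|P|\cdot\abs{\ip{wu}u}^2=\sum_{\gamma\in\Gamma}\abs{\ip{\gamma u}u}^2=\frac{4|\Gamma|}{\dim U}=8|P|,
\]
whence $\abs{\ip{wu}u}^2=4/q$. The diagonal matrices permute the lines $\C y_\zeta$ transitively and send $wu$ to $\pm wu$. So $\abs{\ip{wu}{y_\zeta}}$ does not depend on $\zeta$, and
\[
2=\ip{wu}{wu}=\frac12\cdot\frac4q+\frac{q-1}2\,\abs{\ip{wu}{y_\zeta}}^2 .
\]
Thus $\abs{\ip{wu}{y_\zeta}}^2=4/q$ as well.

In general, write $g=g_1g_2$ with $g_1\in\Gamma\setminus P$ and $g_2\in\SL(\Z/M\Z)$. Both $g_2$ and the orthogonal projection onto $U$ commute with $\Gamma$. So the projection of $g_2u$ is fixed by $T$, and it equals $\alpha u$ for some $\alpha\in\C$. The projection of $gu$ is then $\alpha g_1u$, and the first case applies.
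\end{proof}

Next we identify the vectors $y_\zeta$ with simple objects.

\begin{proposition}\label{Prop:Key}
The set $\Omega$ has $\frac{q-1}2$ elements. If $x\in\Omega$ and the lower left entry of $g\in\SL(\Z/N\Z)$ is prime to $q$, then
\[
\abs{g_{x0}}=\abs{g_{00}-g_{b0}}.
\]
\end{proposition}

\begin{proof}
Let $x\in\Omega$ and $Te_x=\zeta e_x$. The $\zeta$-eigenspace of $T$ in $V_B$ contains $y_\zeta$. As $\Omega$ is a single orbit, this eigenspace is spanned by $e_x$ and $ze_x$, where $z=\mat{-1}00{-1}\in\Gamma$.

Suppose that it has dimension $2$. The central involution $z$ acts on $U$ by a sign $\varepsilon$, so $y_\zeta$ is proportional to $(e_x+\varepsilon ze_x)/\sqrt2$. Since also $z(su)=\varepsilon su$, Lemma~\ref{Lemma:Coefficients} yields
\[
\abs{\ip{su}u}=\abs{\ip{su}{y_\zeta}}=\sqrt2\,\abs{\ip{su}{e_x}} .
\]
However, by Lemma~\ref{Lemma:b},
\[
\ip{su}u=2\Bigl(\frac1D-\frac1{D'}\Bigr)\neq0\qquad\text{and}\qquad\ip{su}{e_x}=\frac{d_x}D-\frac{d_x'}{D'}.
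\]
Both are elements of $K$ of trace zero, so their quotient is rational. This is a contradiction.

Thus $y_\zeta$ is proportional to $e_x$. Hence $e_x\in U$ and $|\Omega|=\frac{q-1}2$. The vector $gu^+$ is fixed by $\Gamma$, so it is orthogonal to $U$. From $e_0=\frac12(u^++u)$ we get
\[
g_{x0}=\tfrac12\ip{gu}{e_x},\qquad g_{00}-g_{b0}=\ip{ge_0}{u}=\tfrac12\ip{gu}u,
\]
and Lemma~\ref{Lemma:Coefficients} finishes the proof.
\end{proof}

\subsection{Integrality}
It remains to apply Proposition~\ref{Prop:Key} to two particular matrices.

\begin{proof}[Proof of Theorem~\ref{Thm:General}]
Let $x\in\Omega$. We have $D>D'$, because $|d_X'|\leq d_X$ for all $X$ and $D\neq D'$. Taking $g=s$, we find
\[
s_{0x}=\frac1{D'}-\frac1D .
\]
So $d_x=Ds_{0x}=D/D'-1$, which is \eqref{Gen1}. The number $s_{0x}^{-2}$ is rational, and it is an algebraic integer by \eqref{Eq:Orth}. This proves \eqref{Gen2}.

Now take $g=st^2s$, which represents $\mat{-1}02{-1}$. By \eqref{Eq:Dim}, \eqref{Eq:Indicators} and Lemma~\ref{Lemma:b},
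\[
g_{00}=\sum_{y\in\Pi}\frac{d_y}D\,\theta_y^2s_{0y}=\frac1D\sum_Xd_X\nu_2(X)=\frac AD,\qquad
g_{b0}=\sum_{y\in\Pi}\frac{d_y'}{D'}\,\theta_y^2s_{0y}=\frac1{D'}\sum_Xd_X'\nu_2(X)=\frac{A'}{D'} .
\]
Hence the square of the quotient in \eqref{Gen3} equals $\mu_2(x)/s_{0x}^2$, which is an algebraic integer by Lemma~\ref{Lemma:Weights}. The quotient itself is rational, so it lies in $\Z$.
\end{proof}

%----------------------------------------------------------------------
\section{Proof in the special cases}\label{Sec:Special}

\subsection{Categories with two orbits}
We treat both families at once. Let $\cC$ be a fusion category whose group $G$ of invertible objects acts transitively on the noninvertible simple objects, and let $\rho$ be one of these. Put $n=|G|$. Let $h$ be the order of the stabilizer of $\rho$, and let $m$ be the number of noninvertible simple summands of $\rho\otimes\rho^*$, counted with multiplicity. There are $n/h$ noninvertible simple objects, and their common Frobenius--Perron dimension $d$ satisfies $d^2=h+md$. Put $\Delta=m^2+4h$.

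\begin{proposition}\label{Prop:Special}
Suppose that an odd prime $q\nmid n$ divides $\Delta$ exactly once. Then $m^2$ divides $4hn^2$. If $n/h$ is odd, then moreover $m$ divides $2h\nu$ for some odd integer $\nu$ with $|\nu|\leq n/h$; in particular, $m\leq2n$.
\end{proposition}

\begin{proof}
Thornton \cite{Th} proved that every fusion category with such a transitive action is Galois conjugate to a pseudo-unitary one (see also \cite[Lemma~3.1]{Sc1}). Conjugation preserves the fusion rules, so we may assume that $\cC$ is pseudo-unitary. Its dimensions generate the quadratic field $\Q(\sqrt\Delta)$. From $d+d'=m$, $dd'=-h$ and $2d-m=\sqrt\Delta$ we get
\[
D=\frac nh\,(h+d^2)=\frac nh\,d\sqrt\Delta,\qquad D'=-\frac nh\,d'\sqrt\Delta,\qquad DD'=\frac{n^2}h\,\Delta .
\]
So $q$ divides $DD'$ exactly once, and Theorem~\ref{Thm:General} applies. Furthermore,
\[
\frac1D-\frac1{D'}=-\frac m{n\sqrt\Delta},\qquad\qquad\frac dD-\frac{d'}{D'}=\frac{2h}{n\sqrt\Delta}.
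\]
By part \eqref{Gen2}, the number $n^2\Delta/m^2=n^2+4hn^2/m^2$ is an integer.

Write $A=a+\nu d$, where $a$ and $\nu$ are the sums of the second indicators of the invertible and of the noninvertible simple objects, respectively. The quotient in part \eqref{Gen3} equals $a-2h\nu/m$. Hence $m$ divides $2h\nu$. Clearly $|\nu|\leq n/h$, and $\nu\equiv n/h\pmod2$ because the simple objects that are not self-dual come in pairs.
\end{proof}

\subsection{Near-group categories}\label{Subsec:NearGroup}
For a category of type $G+k|G|$ we have $h=n$, $m=kn$ and $\Delta=n(k^2n+4)$.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Suppose that such a category exists and that an odd prime $q$ divides $k^2n+4$ exactly once. Then $q\nmid n$, so $q$ divides $\Delta$ exactly once. Proposition~\ref{Prop:Special} applies with $\nu=\pm1$ and shows that $kn$ divides $2n$. Thus $k\leq2$.
\end{proof}

\begin{corollary}
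Fix $k\geq3$. The number of integers $n\leq X$ such that a near-group category of type $G+kn$ exists for some group $G$ of order $n$ is $O(\sqrt X)$, with a constant depending on $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:Main}, the number $k^2n+4$ has the form $y^2z^3$ or $2y^2z^3$ with positive integers $y,z$. There are at most $2\sum_z\sqrt{Y/z^3}=O(\sqrt Y)$ such numbers up to $Y=k^2X+4$.
\end{proof}

The theorem also improves on \eqref{Eq:Conductor} when the group is fixed and $k$ varies.

\begin{example}
Let $|G|=16$, and for odd $j\geq3$ write $(2+\sqrt5)^j=2k+z\sqrt5$; the first values of $k$ are $19$ and $341$. Then $k^2|G|+4=20z^2$ and $\mathfrak f=5$, so \eqref{Eq:Conductor} holds for every $j$. Since $z\equiv2^{j-1}j\pmod5$, Theorem~\ref{Thm:Main} excludes all $j$ that are not divisible by $5$.
\end{example}

\subsection{Haagerup--Izumi categories}\label{Subsec:HI}
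For a category of Haagerup--Izumi type $(G,k)$ we have $h=1$, $m=kn$ and $\Delta=k^2n^2+4$.

\begin{proof}[Proof of Theorem~\ref{Thm:HI}]
An odd prime factor of $\Delta$ does not divide $n$. If one of them divides $\Delta$ exactly once and the category exists, then $k^2n^2$ divides $4n^2$ by Proposition~\ref{Prop:Special}. Thus $k\leq2$.
\end{proof}

\begin{example}
The principal even part of the $2D2$ subfactor is of Haagerup--Izumi type with $|G|=2$ and $k=2$, see \cite{EIP}. Here $\Delta=20$, so the assumption $k\geq3$ in Theorem~\ref{Thm:HI} cannot be weakened.

The positive integers $m\leq100$ for which no odd prime divides $m^2+4$ exactly once are $2$, $11$, $14$ and $82$. None of them is a product of two integers greater than $2$. Hence there is no category of Haagerup--Izumi type $(G,k)$ with $|G|\geq3$, $k\geq3$ and $k|G|\leq100$.
\end{example}

\section*{Open questions}
The main question left open is which of the exceptional pairs $(|G|,k)$ are realized. If $q^2$ divides $k^2|G|+4$, then \eqref{Eq:Sandwich} no longer limits the principal block to two orbits, and the vector $u$ may generate a reducible representation. A description of the principal block when $v(D)=1$ would be the natural next step. Is there also a counterpart of Proposition~\ref{Prop:Key} for $q=2$? It would be needed for the pairs in which $k^2|G|+4$ is a power of $2$.

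For categories with two orbits, and under the hypothesis of Proposition~\ref{Prop:Special}, we obtained $m\leq2|G|$ when the stabilizer is trivial or has odd index. Does the same bound hold for every stabilizer?

\begin{thebibliography}{BNRW}

\bibitem[Bo]{Bo} C. Bonnaf\'e, \emph{Representations of $\mathrm{SL}_2(\mathbb F_q)$}, Algebra and Applications 13, Springer, 2011.

\bibitem[Br]{Br} R. Brauer, \emph{On groups whose order contains a prime number to the first power I}, Amer. J. Math. 64 (1942), 401--420.

\bibitem[BNRW]{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell, Z. Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016), 857--881.

\bibitem[DLN]{DLN} C. Dong, X. Lin, S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015), 2121--2166.

\bibitem[EIP]{EIP} C. Edie-Michell, M. Izumi, D. Penneys, \emph{Classification of $\mathbb Z/2\mathbb Z$-quadratic unitary fusion categories}, arXiv:2108.01564.

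\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[EG]{EG} D. E. Evans, T. Gannon, \emph{Near-group fusion categories and their doubles}, Adv. Math. 255 (2014), 586--640.

\bibitem[GSY]{GSY} T. Gannon, A. Schopieray, H. Yadav, \emph{On Haagerup--Izumi fusion categories}, arXiv:2609.25185.

\bibitem[Ge]{Ge} M. Geck, \emph{Brauer trees of Hecke algebras}, Comm. Algebra 20 (1992), 2937--2973.

\bibitem[Iz]{Iz} M. Izumi, \emph{A Cuntz algebra approach to the classification of near-group categories}, arXiv:1512.04288.

\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser, Y. Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006), no.~855.

\bibitem[La]{La} H. K. Larson, \emph{Pseudo-unitary non-self-dual fusion categories of rank 4}, J. Algebra 415 (2014), 184--213.

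\bibitem[Li]{Li} B. Li, \emph{Dimension bounds for modular fusion categories}, arXiv:2612.33047.

\bibitem[MY]{MY} Y. Meng, Z. Yu, \emph{The multiplicity bound for near-group fusion categories of type $\mathbb Z/4\mathbb Z+k$}, arXiv:2611.12191.

\bibitem[NS1]{NS1} S.-H. Ng, P. Schauenburg, \emph{Higher Frobenius--Schur indicators for pivotal categories}, Contemp. Math. 441 (2007), 63--90.

\bibitem[NS2]{NS2} S.-H. Ng, P. Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007), 34--71.

\bibitem[NS3]{NS3} S.-H. Ng, P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010), 1--46.

\bibitem[Os1]{Os1} V. Ostrik, \emph{Fusion categories of rank 2}, Math. Res. Lett. 10 (2003), 177--183.

\bibitem[Os2]{Os2} V. Ostrik, \emph{Pivotal fusion categories of rank 3}, with an appendix joint with D. Nikshych, Mosc. Math. J. 15 (2015), 373--396.

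\bibitem[Pl]{Pl} W. Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math. 1026, Springer, 1983.

\bibitem[RW]{RW} D. Radchenko, C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[Sc1]{Sc1} A. Schopieray, \emph{Categorification of integral group rings extended by one dimension}, arXiv:2208.07319.

\bibitem[Sc2]{Sc2} A. Schopieray, \emph{The dimension block of a spherical fusion category}, arXiv:2609.35287.

\bibitem[SWY]{SWY} A. Schopieray, Y. Wang, Z. Yu, \emph{Stretched near-groups}, arXiv:2611.11240.

\bibitem[Si]{Si} J. Siehler, \emph{Near-group categories}, Algebr. Geom. Topol. 3 (2003), 719--775.

\bibitem[TY]{TY} D. Tambara, S. Yamagami, \emph{Tensor categories with fusion rules of self-duality for finite abelian groups}, J. Algebra 209 (1998), 692--707.

\bibitem[Th]{Th} J. E. Thornton, \emph{Generalized near-group categories}, Ph.D. thesis, University of Oregon, 2012.

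\end{thebibliography}

\end{document}
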